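\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\sff}{{\mathsf f}}
\newcommand{\slt}{{\mathfrak{sl}_2}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\partial}

\begin{document}

\title[Determinant of hypergeometric integrals in characteristic $p$]
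{Determinant of hypergeometric integrals\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a determinant formula for hypergeometric integrals of any dimension, with
arbitrary exponents, over a field of characteristic $p$. The formula holds for every
essential arrangement of hyperplanes and for the $\slt$ KZ equations. The
role of the gamma function is played by the polynomial $\prod_{j=1}^{p-1}(1+X/j)^j$.

At exponents in $\F_p$ we obtain the order of vanishing and the leading coefficient of
the determinant, whether or not the reduction is ample. As a consequence, we evaluate the determinant
of $\F_p$-hypergeometric solutions given by $k$-dimensional integrals with $n$ marked points.
For $k=1$ this is Varchenko's formula under ample reduction, and for $n=2$ it is the
$\F_p$-Selberg integral.
\end{abstract}

\maketitle

{\small\noindent
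{\it Key words\/}: KZ equations, arrangements of hyperplanes, characteristic $p$, Selberg integral

\noindent
{\it 2020 Mathematics Subject Classification\/}: 13A35 (33C70, 32S22)\par}

{\small\tableofcontents\par}

\section{Introduction}

Over $\CC$ the KZ equations \cite{KZ} are solved by multidimensional hypergeometric integrals
\cite{SV1}. The determinant of a full set of such integrals is an alternating product of gamma functions times
an elementary factor. See \cite{V1, DT} for real arrangements of hyperplanes and \cite{V2} for the
integrals of Selberg type, which solve the $\slt$ KZ equations.

In characteristic $p$, Schechtman and Varchenko \cite{SV2} replaced the integrand by a polynomial
and the integral by one of its coefficients. This gives the $\F_p$-hypergeometric solutions.
Varchenko \cite[Theorem 7.2]{V4} computed their determinant under three assumptions: the integrals are
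one-dimensional, the exponents lie in $\F_p$, and the reduction is {\it ample}, which means that there are as many
independent $\F_p$-hypergeometric solutions as complex solutions.

Later Rim\'anyi and Varchenko \cite{RV} evaluated the $\F_p$-Selberg integral, which is a multidimensional case
with a $1\times1$ matrix. Varchenko and Vologodsky \cite{VV} described the solutions, also for non-ample reduction, in the case of
one-dimensional integrals with equal exponents. Tarasov and Varchenko \cite{TV} defined hypergeometric integrals with
arbitrary exponents in a field of characteristic $p$. In their construction the cycles are replaced by the critical points of an auxiliary
master function. We know of no earlier determinant formula for these integrals.

In this paper we remove all three assumptions of \cite{V4}. Write the exponents as $\la_a^p$. Let
$x^{(1)},\dots,x^{(N)}$ be the critical points of the master function with exponents $\la_a^p-\la_a$, and let $\cC_\la w(x)$ denote the integral of a
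form $w$ attached to $x$. For a natural basis $w_1,\dots,w_N$ of logarithmic forms we prove that
\begin{equation}\label{main}
\det\big(\cC_\la w_i(x^{(j)})\big)\,=\,\prod_L g(L(\la))^{e_L}\cdot\det\big(w_i(x^{(j)})\big)^p,
\qquad g(X)=\prod_{j=1}^{p-1}\Big(1+\frac Xj\Big)^j .
\end{equation}
The linear forms $L$ and the integers $e_L$ are explicit and are those of the complex formulas.

\smallskip
In Section \ref{sec int} we define the integrals and prove a lemma that locates the zeros and poles of the ratio of
the two determinants in \eqref{main}.

Sections \ref{sec arr} and \ref{sec kz} contain the main results. Theorem \ref{thm arr} is formula \eqref{main} for every
essential arrangement and every prime. The arrangement need not lift to characteristic zero. Theorem \ref{thm kz} is formula \eqref{main}
for the $\slt$ KZ equations and integrals of any dimension $k<p$. It covers Verma modules, and finite-dimensional modules
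whose highest weights have sum at most $p+k-2$. We do not treat larger finite-dimensional modules or other Lie algebras.

In Section \ref{sec Fp} we pass to exponents in $\F_p$. Theorem \ref{thm any} gives the leading term of the determinant for an
arbitrary reduction. Theorem \ref{thm expl} is the literal extension of the formula of \cite{V4} to $k$-dimensional $\F_p$-integrals.

Several of our tools are adapted from characteristic zero: deletion and restriction \cite{DT}, difference equations
in the exponents \cite{LS}, and the construction of critical points in an asymptotic zone \cite{ReV}.

\section{Hypergeometric integrals in characteristic $p$}\label{sec int}

\subsection{Master function}
Let $\K$ be an algebraically closed field of characteristic $p$. Let $f_1,\dots,f_n$ be nonzero polynomials of
degree at most one in $t=(t_1,\dots,t_k)$. We identify a function $\phi$ with the form $\phi\,dt_1\wedge\dots\wedge dt_k$ and write $\der_i=\der/\der t_i$.
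For $\mu=(\mu_1,\dots,\mu_n)$ put
\[
\psi_i(\mu)=\sum_a\mu_a\frac{\der_if_a}{f_a},\qquad \eta_\mu=\sum_i\psi_i(\mu)\,dt_i .
\]
The $\psi_i(\mu)$ are the logarithmic derivatives of the {\it master function} $\Phi_\mu=\prod_af_a^{\mu_a}$. This is a rational function if
$\mu\in\Z^n$ and only a symbol otherwise. A {\it critical point} of $\Phi_\mu$ is a point at which all $f_a$ are nonzero and
all $\psi_i(\mu)$ vanish. It is {\it nondegenerate} if $\det(\der_j\psi_i(\mu))\ne0$ there.

Given parameters $\la=(\la_1,\dots,\la_n)$, we always write
\[
\al_a=\la_a^p,\qquad \beta_a=\la_a^p-\la_a .
\]
Parameters are called {\it generic} if they are independent variables over $\K$. Critical points are then taken over an algebraic
closure of the field of rational functions.

We shall use the following one-parameter family. For generic $\mu$ put
\begin{equation}\label{ell}
\ell_a=\eps\mu_a+(\eps\mu_a)^p+(\eps\mu_a)^{p^2}+\cdots .
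\end{equation}
If $\la=M+\ell$ with $M\in\Z^n$, then $\beta=-\eps\mu$. So $\la$ is generic, and $\Phi_\beta$ has the same critical points as $\Phi_\mu$.

\subsection{Integrals}
The operators $\nabla_i=\der_i+\psi_i(\al)$ commute. The identity
$(\der+\psi)^p=\psi^p+\der^{p-1}\psi$ gives $\nabla_i^p=\psi_i(\beta)^p$. Put
\[
\cC_\la=(-1)^k\,\nabla_1^{p-1}\cdots\nabla_k^{p-1}.
\]
This operator commutes with multiplication by $p$-th powers. For a critical point $x$ of $\Phi_\beta$, the value $\cC_\la\phi(x)$ is
the {\it hypergeometric integral} of $\Phi_\al\phi$ attached to $x$. Up to the sign, this is the definition of \cite[Section 2]{TV}, where
one also finds part (i) of the next lemma.

For a polynomial $P(t)$ and $l\in\Z_{>0}^k$, the $\F_p$-integral $\int_{[l]_p}P\,dt$ is the coefficient of
$\prod_it_i^{l_ip-1}$ in $P$. For $I=\{a_1<\dots<a_j\}$ put $\om_I=d\log f_{a_1}\wedge\dots\wedge d\log f_{a_j}$.

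\begin{lem}\label{lem C}
Let $x$ be a critical point of $\Phi_\beta$.
\begin{enumerate}
\item[(i)] We have $\cC_\la\nabla_i=\nabla_i\,\cC_\la=(-1)^k\psi_i(\beta)^p\prod_{j\ne i}\nabla_j^{p-1}$. In particular, $\cC_\la\nabla_i\phi(x)=0$.
\item[(ii)] For $M\in\Z^n$ we have $\cC_{\la+M}\phi=\Phi_M^{-1}\cC_\la(\Phi_M\phi)$. This shift does not change $\beta$.
\item[(iii)] An affine change of coordinates that multiplies the coefficient of a $k$-form by $\delta$ multiplies
its integral by $\delta^p$.
\item[(iv)] For a polynomial $P$ we have $\cC_0P=\sum_l\prod_it_i^{(l_i-1)p}\int_{[l]_p}P\,dt$. If $w$ is an $\F_p$-linear
combination of the $k$-forms $\om_I$, then $\cC_0w=w^p$.
\item[(v)] Let $f_n=t_1$, and let no other $f_a$ be proportional to $t_1$. If $t_1\phi$ is regular where
$f_1\cdots f_{n-1}\neq0$, then so is $t_1^p\,\cC_\la\phi$, and
\[
t_1^p\,\cC_\la\phi\,\big|_{t_1=0}=(1-\al_n^{p-1})\;\cC''_\la\big(t_1\phi|_{t_1=0}\big),
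\]
where $\cC''_\la$ is defined by the restrictions of $f_1,\dots,f_{n-1}$ to $t_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i), (ii) and the first formula of (iv) follow from the definitions. The group $GL_k$ acts on the top degree part of
$\K[X_1,\dots,X_k]/(X_1^p,\dots,X_k^p)$ by $\det^{p-1}$. Since the functions $\nabla_i^p$ vanish at $x$, this gives (iii).
For $\la=0$ all points of the complement are critical. So (iii) reduces the second formula of (iv) to the case $w=1/(t_1\cdots t_k)$, which is clear.
In (v) we have $\nabla_1=\der_1+\al_n/t_1+(\text{regular})$. The pole of order $p$ therefore comes with the factor
$-(\al_n-1)\cdots(\al_n-p+1)=1-\al_n^{p-1}$.
\end{proof}

\subsection{Gamma function}
The polynomial $g$ of \eqref{main} satisfies
\begin{equation}\label{g}
g(0)=1,\qquad g(X+1)=\frac{X^p}{X^p-X}\,g(X),
\end{equation}
as one sees by comparing roots and leading coefficients. Avitabile and Mattarei \cite[Lemma 2.1]{AM} found $g$, with this equation,
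as a value of a Laguerre polynomial.

For $a\in\Z$ let $\bar a\in\{1,\dots,p\}$ be its residue modulo $p$. Put
\[
\langle a\rangle=p-\bar a,\qquad \Gamma_{\F_p}(a)=(-1)^{\bar a}(\bar a-1)!\,\in\F_p^\times .
\]
This is the reduction of Morita's gamma function. Applying \eqref{g} $\bar a$ times, we get
\begin{equation}\label{g Gamma}
g(a+X)=\Gamma_{\F_p}(a)\,X^{\langle a\rangle}+\text{higher powers of }X .
\end{equation}

\subsection{Ratio of determinants}
For functions $w_1,\dots,w_N$ and critical points $x^{(1)},\dots,x^{(N)}$ of $\Phi_\beta$ put
\begin{equation}\label{R}
R=\det\big(\cC_\la w_i(x^{(j)})\big)\Big/\det\big(w_i(x^{(j)})\big)^p .
\end{equation}
By Lemma \ref{lem C}(iii), the ratio does not depend on the affine coordinates.

Put $F=(f_1\cdots f_n)^2$. For a ring $O$ containing the coefficients of the $f_a$, we write $B=O[t,1/F]$. Let $G$ be a group of
permutations of the coordinates that has order prime to $p$ and preserves $F$, $\eta_\al$ and $\eta_\beta$. Below, $G$ is trivial or $S_k$.

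\begin{lem}\label{lem unit}
Let $O$ be a valuation ring of an algebraically closed field, containing the $\la_a$ and the coefficients of the $f_a$.
Let $w_1,\dots,w_N\in B^G$. Let $x^{(1)},\dots,x^{(N)}\in O^k$ be critical points of $\Phi_\beta$ in distinct $G$-orbits, with
$F(x^{(j)})\in O^\times$. Assume that
\[
O[t]^G\subset\sum_iOw_i+\sum_i\psi_i(\beta)B,\qquad O[t]^G\subset\sum_iOw_i+\sum_i\nabla_iB .
\]
Then $\det(w_i(x^{(j)}))\ne0$ and $R\in O^\times$.
\end{lem}

\begin{proof}
Let $\cL_0$ and $\cL$ be the sets of vectors $(\phi(x^{(j)})^p)_j$ and $(\cC_\la\phi(x^{(j)}))_j$, where $\phi\in B^G$.
They are $O$-submodules of $O^N$, since $O$ is perfect. The invariant polynomial $Q=1-\prod_j(1-F/F(x^{(j)}))$ is divisible by $F$ and equals $1$ at
each $x^{(j)}$. Replacing $\phi$ by $Q^{pm}\phi$ changes neither vector, and gives a polynomial if $m$ is large.
By the assumption and Lemma \ref{lem C}(i), the modules $\cL_0$ and $\cL$ are thus generated by the rows of $(w_i(x^{(j)})^p)$ and
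$(\cC_\la w_i(x^{(j)}))$. Invariant polynomials separate orbits, so the first matrix is nondegenerate.

Over the residue field choose a polynomial that agrees with $\prod_i(t_i-\bar x_i)^{p-1}$ up to order $k(p-1)$ at the reduction $\bar x$ of
each point of each of the $N$ orbits. Lift it to $O[t]$ and average over $G$. Call the result $\phi_0$ and put $s=\cC_\la\phi_0$. All values $s(x^{(j)})$
reduce to $1$. Since $\cC_\la(\phi^p\phi_0)=\phi^ps$, we have $s\cL_0\subset\cL$.

Next let $u=\cC_\la\phi$ with $\phi\in B^G$, and let $J\subset B$ be the ideal generated by the $\psi_i(\beta)^p$. By Lemma \ref{lem C}(i),
\[
\der_i(s^{p-1}u)=s^{p-2}(s\,\nabla_iu-u\,\nabla_is)\in J,\qquad i=1,\dots,k .
\]
The ring $B$ is free over its subring of $p$-th powers, with basis $t^m$, $0\le m_i<p$, and $J$ is generated by $p$-th powers.
Hence $s^{p-1}u\equiv h^p$ modulo $J$ for some $h\in B$. After averaging we may take $h\in B^G$. Thus $s^{p-1}\cL\subset\cL_0$.
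The two inclusions give $1/R\in O$ and $R\in O$.
\end{proof}

\section{Determinant for an arrangement of hyperplanes}\label{sec arr}

\subsection{The formula}
Put $f_0=1$ and $E=\{0,\dots,n\}$. Assume that the arrangement is {\it essential}, that is,
$f_0,\dots,f_n$ span the polynomials of degree at most one. Let $\sM$ be their matroid on $E$, with rank function $\rho$.
Crapo's beta invariant is
\[
b(\sM)=(-1)^{\rho(E)}\chi(\sM),\qquad \chi(\sM)=\sum_{S\subset E}(-1)^{|S|}\rho(S).
\]
It vanishes if $\sM$ is disconnected or has a loop, and it does not change when one of two parallel elements is deleted \cite{Cr}.
If a matroid has at least two elements, the definition gives
\begin{equation}\label{chi}
\chi(\sM)=\chi(\sM\setminus a)-\chi(\sM/a)
\end{equation}
for every element $a$. Put $N=b(\sM)$. For a real arrangement this is the number of bounded chambers. For a nonempty proper subset $S\subset E$ put
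$b_S=b(\sM|S)\,b(\sM/S)$. For a nonempty $S\subset\{1,\dots,n\}$ put
\[
e_S=b_S-b_{E\setminus S},\qquad \la_S=\sum_{a\in S}\la_a ,
\]
and define $\mu_S$, $\al_S$, $\beta_S$ in the same way.

Let $A$ be the $\F_p$-span of the $k$-forms $\om_I$, and let
\[
W=\{\,w\in A\ |\ t_iw\in\K A\ \text{ for } i=1,\dots,k\,\}.
\]
For example, let $k=1$ and $f_a=t-z_a$, with $n\ge2$ distinct points. Then $W$ is spanned by the functions $\frac1{t-z_a}-\frac1{t-z_b}$, and
the product in \eqref{det arr} below is $g(\la_1)\cdots g(\la_n)/g(\la_1+\dots+\la_n)$.

\begin{thm}\label{thm arr}
For every prime $p$ and every essential arrangement we have $\dim_{\F_p}W=N$. For generic $\la$ the function $\Phi_\beta$ has exactly $N$
critical points $x^{(j)}$, all nondegenerate. If $w_1,\dots,w_N$ is a basis of $W$, then
\begin{equation}\label{det arr}
\det\big(\cC_\la w_i(x^{(j)})\big)=\prod_{\emptyset\ne S\subset\{1,\dots,n\}}g(\la_S)^{e_S}\cdot\det\big(w_i(x^{(j)})\big)^p\ \ne\ 0 .
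\end{equation}
\end{thm}

\begin{rem}
A nondegenerate critical point deforms with the parameters, by Hensel's lemma. So the equality \eqref{det arr}, with denominators cleared, holds
for every $\la\in\K^n$ and any $N$ distinct nondegenerate critical points of $\Phi_\beta$. The same applies to Theorem \ref{thm kz} below.
Over $\CC$ the number of critical points was found in \cite{V3, OT2}.
\end{rem}

The proof occupies Sections \ref{sec prel} and \ref{sec del}.

\subsection{Reduction to $W$}\label{sec prel}
The next proof uses the Laplacian of a matroid complex, whose spectrum was found in \cite{KRS, De}. For a related statement on
canonical forms of bounded chambers see \cite{EL}.

\begin{lem}\label{lem lap}
Let $O\supset\K$ be an integral domain, and let $\mu\in O^n$ have all $\mu_S\in O^\times$. Then every element of $A$ has the form
$w+\eta_\mu\wedge\theta$, where $w\in OW$ and $\theta$ is an $O$-linear combination of the $\om_I$ with $|I|=k-1$.
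\end{lem}

\begin{proof}
In the exterior algebra over $\F_p$ on $v_1,\dots,v_n$, let $C^j$ be spanned by the monomials $v_I$ such that $|I|=j$ and
the $df_a$, $a\in I$, are independent. Let $\der$ be the antiderivation with $\der v_a=1$. Let $\eta$ be multiplication by $\sum\mu_av_a$ followed by
deletion of the dependent monomials. For now the $\mu_a$ are variables. Put $\Lambda=\der\eta+\eta\der$ and $Z=\ker(\der|_{C^k})$.

We claim that the eigenvalues of $\Lambda$ on $C^j$, $j<k$, and on $C^k/Z$ have the form $\mu_S$ with $S\ne\emptyset$.
The operator $\Lambda$ kills $Z$ and commutes with the embedding $\der:C^k/Z\to C^{k-1}$, so it suffices to consider $j<k$.
Let $T$ be the set of all $a$ such that $df_a$ lies in the span of the $df_b$, $b\in I$. Then
\[
\Lambda v_I=\Big(\sum_{a\notin T}\mu_a\Big)v_I+\Lambda_Tv_I ,
\]
where $\Lambda_T$ is the same operator, in top degree, for the family $(df_a)_{a\in T}$ of rank $j$. By induction on the rank, the
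eigenvalues of $\Lambda_T$ are $0$ or $\mu_S$ with $S\subset T$. Since $T\ne\{1,\dots,n\}$, the claim follows.

Over $O$ the operator $\Lambda=\eta\der$ is therefore invertible on $C^k/Z$, and $C^k\subset OZ+\eta(OC^{k-1})$. Apply the map $\pi:v_I\mapsto\om_I$, which turns
$\eta$ into multiplication by $\eta_\mu$. It remains to see that $\pi(Z)\subset W$. For $v_I\in C^k$ let $o_I$ be the common zero of the $f_a$, $a\in I$. For $a\in I$ we have
$f_a\om_I=df_a\wedge\pi(\der v_I)$. Hence
\[
t_i\,\om_I=t_i(o_I)\,\om_I+dt_i\wedge\pi(\der v_I).
\]
On an element of $Z$ the last terms cancel.
\end{proof}

\begin{cor}\label{cor gen}
If $\la\in O^n$ and all $\beta_S\in O^\times$, then $O[t]$ is contained in $OW+\sum_i\psi_i(\beta)B$ and in $OW+\sum_i\nabla_iB$.
\end{cor}

\begin{proof}
Since $\beta_S=\prod_{j\in\F_p}(\la_S+j)$, all elements $\al_S+j=(\la_S+j)^p$ are units. Let $M\in\Z_{\ge0}^n$. For a closed form $\theta$ we have
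$(d+\eta_\al\wedge)(\Phi_M\theta)=\Phi_M\,\eta_{\al+M}\wedge\theta$. So Lemma \ref{lem lap} gives $\Phi_MA\subset\Phi_MOW+\sum_i\nabla_iB$.
If $M_a>0$, then $\Phi_MW\subset(\Phi_M/f_a)\,\K A$ by the definition of $W$. By induction on $M$ we get $\Phi_MA\subset OW+\sum_i\nabla_iB$. The span of the spaces $\Phi_MA$ contains all polynomials.
The other inclusion is proved in the same way, with $\eta_\beta$ in place of $\eta_{\al+M}$.
\end{proof}

\begin{lem}\label{lem esc}
Let $O\supset\K$ be a valuation ring, and let all $\mu_S\in O^\times$. If $x$ is a critical point of $\Phi_\mu$ over the fraction field of $O$,
then all $f_a(x)$ are units and $x\in O^k$.
\end{lem}

\begin{proof}
The function $\sum_{a\ge1}\mu_af_a/f_a(x)$ has zero differential, so it equals its value at $x$. With $\mu_0=-\sum_{a\ge1}\mu_a$ this reads
$\sum_{a\in E}\mu_af_a/f_a(x)=0$. Choose $c$ among the $f_a(x)$, $a\in E$, so that all $f_a(x)/c$ lie in $O$. Let $S\subset E$ be the set of $a$ for which
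this ratio is a unit.

For a polynomial $f$ of degree at most one over $\K$, let $\xi(f)\in O$ be the image of the residue class of $f(x)/c$ under a fixed $\K$-linear section of
the residue map. Then $\xi$ is linear, and $\xi(f_a)=0$ for $a\notin S$. Extend $\xi$ by linearity, apply $c\,\xi$ to the relation above, and reduce. We find that $\sum_{a\in S}\mu_a$ is not a unit.
This forces $S=E$. Since $f_0=1$, all $f_a(x)$ are units. The $t_i$ are $\K$-linear combinations of the $f_a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm arr}}\label{sec del}
We use induction on $n$. The case $n=k=0$ is trivial. Denote by $\Pi$ the product in \eqref{det arr}.

If $f_a$ is proportional to $f_b$ with $b<a$, delete $f_a$ and add $\la_a$ to $\la_b$ (drop $\la_a$ if $b=0$). This changes neither $N$ nor $R$. It does not change $\Pi$,
because $b_S=0$ when $S$ contains just one of $a,b$.

Suppose that some $f_a$, $a\ge1$, is not in the span of the others. Choose coordinates so that $f_a=t_1$ and the other functions do not involve $t_1$. There are no critical
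points, and $W=0$. The matroid is disconnected, so $N=0$. If $b_S\ne0$, then $\sM|S$ and $\sM/S$ are connected. Then $S$ and $E\setminus S$ are the components of $\sM$, and
$b_S=b_{E\setminus S}$. So $\Pi=1$.

From now on we exclude these two cases. The arguments below then apply to any index $a\ge1$ in place of $n$. Take $t_1=f_n$. One prime refers to the functions
$f_1,\dots,f_{n-1}$, and two primes refer to their restrictions to $t_1=0$. Their matroids are $\sM\setminus n$ and $\sM/n$, and $N=N'+N''$ by \eqref{chi}.

\smallskip
{\it Step 1: the critical points.} An element of $A$ (resp.\ of $\K A$) with zero residue along $t_1=0$ lies in $A'$ (resp.\ in $\K A'$). This is the
deletion-restriction exact sequence for logarithmic forms, see \cite[Section 3.5]{OT1}. The residue commutes with multiplication by $t_i$, so we have an exact sequence
\begin{equation}\label{seq}
0\to W'\to W\to W'' .
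\end{equation}
Thus $\dim W\le N$. By Corollary \ref{cor gen}, applied to a field, there are at most $\dim W$ critical points.

The pairs $(\mu',x)$, with $x$ a critical point of $\Phi'_{\mu'}$, form a vector bundle of rank $n-1-k$ over the set $f_1\cdots f_{n-1}\ne0$. Its part over $t_1=0$ has
dimension $n-2$. So for generic $\mu'$ no critical point of $\Phi'_{\mu'}$ lies on $t_1=0$. By Hensel's lemma the $N'$ critical points of $\Phi'_\beta$ deform to nondegenerate
critical points of $\Phi_\beta$, given by power series in $\la_n$.

Now write the equations as $t_1\psi_1'+\beta_n=0$ and $\psi'_i=0$ for $i\geq2$. At a critical point of $\Phi''_\beta$ we have $\psi'_1\neq0$, by the previous paragraph. So the Jacobian of this system
is nonzero there. We obtain $N''$ further nondegenerate critical points, at which $t_1$ has order exactly one in $\la_n$.
Hence there are exactly $N$ critical points, $\dim W=N$, and the last map of \eqref{seq} is onto.

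\smallskip
{\it Step 2: zeros and poles.} The critical points are separable over $\K(\la)$, so $R\in\K(\la)$ by Galois theory. Take an irreducible polynomial in $\K[\la]$ not proportional to any
$\la_S+j$, $j\in\F_p$, and extend its valuation to the algebraic closure. By Corollary \ref{cor gen} and Lemmas \ref{lem esc} and \ref{lem unit}, $R$ is a unit
for this valuation. Therefore
\[
R/\Pi=\mathrm{const}\cdot\prod_{S,\,j}(\la_S+j)^{m(S,j)}
\]
with integers $m(S,j)$.

\smallskip
{\it Step 3: restriction to $\la_n=0$.} Choose a basis of $W$ adapted to \eqref{seq}. In the two matrices of \eqref{R}, multiply the columns of the last $N''$ points by the
values of $t_1^p$ and of $t_1$, respectively. By Lemma \ref{lem C}(v), both matrices become block triangular at $\la_n=0$, and $R|_{\la_n=0}=R'R''$.

Let $S$ be a nonempty proper subset of $E\setminus\{n\}$. Apply \eqref{chi} to $\sM/S$ and to $\sM|(S\cup n)$. Two terms cancel, and we get
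\[
(-1)^{k+1}(b_S+b_{S\cup n})=\chi(\sM'|S)\chi(\sM'/S)-\chi(\sM''|S)\chi(\sM''/S)=(-1)^{k+1}(b'_S+b''_S).
\]
Hence $\Pi|_{\la_n=0}=\Pi'\Pi''$. By the induction hypothesis, $R/\Pi=1$ on each hyperplane $\la_a=0$. Consequently,
\begin{equation}\label{m rel}
m(\{a\},0)=0,\qquad m(S\cup a,j)=-m(S,j)\quad\text{for }S\ne\emptyset,\ a\notin S .
\end{equation}

\smallskip
{\it Step 4: the shift of $\la_n$.} By Lemma \ref{lem lap}, $f_nw_i=\sum_jT_{ij}(\mu)w_j+\eta_\mu\wedge\theta_i$ with closed forms $\theta_i$ and coefficients rational in $\mu$.
Put $\tau=\det T$. Taking $\mu=\beta$ gives $\tau(\beta)=\prod_jf_n(x^{(j)})$. So $\tau$ is homogeneous of degree zero, and by Step 1 it has order $N''$ along $\mu_n=0$.
Taking $\mu=\al$ and using Lemma \ref{lem C}(i),(ii), we get
\begin{equation}\label{shift}
R(\la_1,\dots,\la_{n-1},\la_n+1)=R(\la)\,\tau(\al)/\tau(\beta).
\end{equation}
Along each hyperplane $\la_n+j=0$ the factor $\tau(\al)/\tau(\beta)$ has the same order as $(\al_n/\beta_n)^{N''}$. By \eqref{g} the same holds for the
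corresponding factor of $\Pi$, since $e_{\{n\}}=N''$. Hence $m(\{n\},j)$ does not depend on $j$. Now \eqref{m rel} shows that all $m(S,j)$ vanish.
The constant equals $1$ by Step 3. \qed

\section{Determinant for the KZ equations}\label{sec kz}

\subsection{Description of equations}
In this section $p$ is odd, $k<p$, and $z_1,\dots,z_n\in\K$ are algebraically independent over $\F_p$.
The parameters are $\la=(\la_0,\la_1,\dots,\la_n)$, and the master function is
\[
\Phi_\mu=\prod_{1\le i<j\le k}(t_i-t_j)^{2\mu_0}\prod_{i=1}^k\prod_{a=1}^n(t_i-z_a)^{\mu_a}.
\]
We write $|\mu|=\mu_1+\dots+\mu_n$, and define $\kappa$ and $m_a$ by $\al_0=1/\kappa$, $\al_a=-m_a/\kappa$. There are two cases.
\begin{enumerate}
\item[(V)] {\it Verma modules.} All $\la_a$ are free parameters, and $V=\F_p[y_1,\dots,y_n]$.
\item[(L)] {\it Finite-dimensional modules.} The $m_a$ are fixed positive integers such that $2k\le|m|\le p+k-2$. The only free parameter is $\la_0$, we have
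$\la_a=-m_a\la_0$, and $V=\F_p[y]/(y_1^{m_1+1},\dots,y_n^{m_n+1})$.
\end{enumerate}
In case (L) every parameter vector $\mu$ is assumed to satisfy $\mu_a=-m_a\mu_0$.

Put $\sff=y_1+\dots+y_n$ and $\se_\mu=\sum_a(\mu_a\der_{y_a}+\mu_0y_a\der_{y_a}^2)$. The operators $\sff$ and $\se=-\kappa\,\se_\al$ make $V$, after extension of scalars, a tensor product of
$\slt$-modules with highest weights $m_a$. Let $V[k]$ be its part of degree $k$. The KZ equations for a $V[k]$-valued function are
\[
\kappa\,\frac{\der I}{\der z_a}=\sum_{b\ne a}\frac{\Omega_{ab}-m_am_b/2}{z_a-z_b}\,I,\qquad \se I=0,
\]
where $\Omega=\se\otimes\sff+\sff\otimes\se+\frac12\mathsf h\otimes\mathsf h$. Their hypergeometric solutions are the integrals of $\Phi_\al\om$, where
\[
\om(t)=\prod_{i=1}^k\Big(\sum_{a=1}^n\frac{y_a}{t_i-z_a}\Big)
\]
is the {\it weight function}, see \cite{SV1,SV2}. For the differential equations satisfied by $\cC_\la\om$ see \cite{TV}. We need only the identity
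$\se_\mu\om=\sum_i\psi_i(\mu)\,\om(t_1,\dots,\widehat{t_i},\dots,t_k)$, which is checked by differentiation. For a critical point $x$ of $\Phi_\beta$ it gives
\begin{equation}\label{sing}
\se_\beta\,\om(x)=0,\qquad \se_\al\,\cC_\la\om(x)=0 .
\end{equation}

Put $\bar V[k]=V[k]/\sff V[k-1]$ and $N=\dim\bar V[k]$. In case (V) we have $N=N_{n,k}:=\binom{n+k-2}{k}$.
In case (L) the operator $\se\sff$ on $V[k-1]$ is defined over $\Z$, and its eigenvalues are among $j(|m|-2k+1+j)$, $1\le j\le k$. These are nonzero modulo $p$.
So $N=\dim V[k]-\dim V[k-1]$, and the $\F_p$-space $\Sing V[k]=\ker\se$ maps isomorphically onto $\bar V[k]$.

\subsection{The formula}
A {\it path} is a sequence of integers $0=k_1\le k_2\le\dots\le k_n=k$. In case (L) we also require that
\[
k_a-k_{a-1}\le\min\,(m_a,\ m_1+\dots+m_{a-1}-2k_{a-1}),\qquad a=2,\dots,n .
\]
By the Clebsch--Gordan rule there are $N$ paths. Put
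\[
\mathcal S_l(X,Y)=\prod_{s=0}^{l-1}\frac{g((s+1)\la_0)}{g(\la_0)}\,\frac{g(X+s\la_0)\,g(Y+s\la_0)}{g(X+Y+(2l-2-s)\la_0)} .
\]
Let $w_1,\dots,w_N$ be the coordinates of the image of $\om$ in a basis of $\bar V[k]$ over $\F_p$.

\begin{thm}\label{thm kz}
In both cases, for generic parameters the function $\Phi_\beta$ has exactly $N$ orbits of critical points under $S_k$, all nondegenerate. If $x^{(1)},\dots,x^{(N)}$ represent them, then
\[
\det\big(\cC_\la w_i(x^{(j)})\big)=\Pi_{n,k}\cdot\det\big(w_i(x^{(j)})\big)^p\ \ne\ 0,
\]
where
\begin{equation}\label{paths}
\Pi_{n,k}=\prod_{\mathrm{paths}}\ \prod_{a=2}^n\mathcal S_{k_a-k_{a-1}}(\la_1+\dots+\la_{a-1}+2k_{a-1}\la_0,\ \la_a).
\end{equation}
In case {\rm(V)}, for $n\ge2$,
\begin{equation}\label{closed}
\Pi_{n,k}=\prod_{s=0}^{k-1}\bigg(\frac{g((s+1)\la_0)^{n-1}}{g(\la_0)^{n-1}}\,
\frac{\prod_{a=1}^ng(\la_a+s\la_0)}{g(|\la|+(2k-2-s)\la_0)}\bigg)^{\binom{n+k-s-3}{n-2}} .
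\end{equation}
\end{thm}

The proof occupies Sections \ref{sec red}--\ref{sec end}.

\subsection{Reduction to the weight function}\label{sec red}
Let $O$ be an integral domain containing $\F_p$, the $z_a$ and the $1/(z_a-z_b)$. Let $\cP$ be the module of functions
$\phi=P/\prod_{i,a}(t_i-z_a)$ with symmetric $P\in O[t]$. In case (L) we also require that $P$ vanish at $t_1=\dots=t_{m_a+1}=z_a$ whenever $m_a<k$.
All symmetric polynomials lie in $\cP$.

\begin{lem}\label{lem gen kz}
Let $\hbar\in\{0,1\}$ and $\mu\in O^{n+1}$. Assume that $|\mu|+s\mu_0+\hbar j\in O^\times$ for $k-1\le s\le2k-2$ and $j\in\F_p$. Then
\[
\cP\subset\sum_iOw_i+\sum_i\big(\hbar\der_i+\psi_i(\mu)\big)B .
\]
\end{lem}

\begin{proof}
Suppose first that $\deg_{t_i}P\le n-2$. By partial fractions, $\phi=\xi(\om)$ for a linear functional $\xi$ on the polynomials of degree $k$ in $y$.
The residue at $t_1=\infty$ vanishes, so $\xi$ kills the multiples of $\sff$. In case (L) the iterated residues at $t_1=\dots=t_{m_a+1}=z_a$ vanish, so $\xi$ kills the multiples of $y_a^{m_a+1}$.
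Hence $\phi\in\sum_iOw_i$.

In general, let $\theta_i$ be the polynomial part of $t_i\phi$ as a function of $t_i$, and put
\[
D\phi=\sum_i\big(\hbar\der_i+\psi_i(\mu)\big)\theta_i .
\]
We check that $D\phi\in\cP$. This function is symmetric and has at most simple poles at $t_i=z_a$. It has no pole at $t_i=t_j$, since $\theta_i-\theta_j$ vanishes there.
In case (L) put $r=m_a+1$ and $t_i=z_a+\eps u_i$ for $i\le r$. We must show that $\eps^{-r}$ does not occur in $D\phi$. For $i>r$ it does not occur in $\theta_i$, nor in the $i$-th summand.
For $i\le r$ we have $\theta_i=\eps^{1-r}c\,u_i/(u_1\cdots u_r)+\cdots$, where $c=c(t_{r+1},\dots,t_k)$ does not depend on $i$. So the coefficient of $\eps^{-r}$ is
$c\,r(\mu_a+(r-1)\mu_0)/(u_1\cdots u_r)=0$.

Now expand all functions in the region $t_1\gg\dots\gg t_k\gg1$ and order monomials lexicographically. The leading term of $\phi$ is
$c\prod_it_i^{\nu_i-1}$ with $c\in O$ and $\nu_1\ge\dots\ge\nu_k\ge1-n$. Let $j$ be the number of nonnegative $\nu_i$. If $j=0$, we are in the first case. Let $j\ge1$.
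The series $\theta_i/t_i$ consists of the terms of $\phi$ of degree at least $-1$ in $t_i$. Also $t_i\psi_i(\mu)=|\mu|+2(k-i)\mu_0+(\text{lower terms})$. Therefore
\[
D\phi=\gamma\,c\prod_it_i^{\nu_i-1}+\text{lower terms},\qquad \gamma=\hbar(\nu_1+\dots+\nu_j)+j\big(|\mu|+(2k-1-j)\mu_0\big).
\]
The element $\gamma$ is a unit, because $j<p$. Replace $\phi$ by $\phi-\gamma^{-1}D\phi$ and use induction on the leading monomial.
\end{proof}

\begin{lem}\label{lem esc kz}
Let $O$ be as above and also a valuation ring. Assume that $\mu_0$, $\mu_a+s\mu_0$ and $|\mu|+(k-1+s)\mu_0$ are units for $0\le s<k$.
Then every critical point $x$ of $\Phi_\mu$ over the fraction field lies in $O^k$, and $F(x)\in O^\times$.
\end{lem}

\begin{proof}
Suppose that exactly $j\ge1$ coordinates of $x$ are not in $O$. The sum of $x_i\psi_i(\mu)(x)$ over these coordinates is zero, but it is congruent to the unit
$j(|\mu|+(2k-1-j)\mu_0)$. So $x\in O^k$. Next suppose that exactly $j\ge1$ coordinates are congruent to $c$, and sum $(x_i-c)\psi_i(\mu)(x)$ over them.
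For $c=z_a$ the sum is congruent to the unit $j(\mu_a+(j-1)\mu_0)$, which is impossible. If $c$ is congruent to no $z_a$, the sum is congruent to $j(j-1)\mu_0$, so $j=1$.
\end{proof}

\subsection{Critical points}\label{sec crit}
First let $n=2$ and $z=(0,1)$, with $l<p$ variables $u_i$. Consider the Jacobi polynomial
\begin{equation}\label{jac}
J_l(u;\mu_1,\mu_2)=\sum_{j=0}^l(-1)^j\binom lj u^{l-j}\prod_{s=1}^j\frac{\mu_1+(l-s)\mu_0}{\mu_1+\mu_2+(2l-1-s)\mu_0}.
\end{equation}
We use two classical facts, see \cite[Sections 4.2, 6.7, 6.71]{Sz} and \cite{V3}. First, the polynomial $\mu_0u(u-1)J_l''+(\mu_1(u-1)+\mu_2u)J_l'$ is a constant multiple of $J_l$.
Second, for integers $M_1,M_2,c$ the roots of $J_l$ satisfy
\begin{multline}\label{value}
\prod_iu_i^{M_1}(1-u_i)^{M_2}\prod_{i<j}(u_i-u_j)^{2c}\\
=\prod_{s=0}^{l-1}\frac{((s+1)\mu_0)^{(s+1)c}}{\mu_0^c}\,
\frac{(\mu_1+s\mu_0)^{M_1+sc}\,(\mu_2+s\mu_0)^{M_2+sc}}{(\mu_1+\mu_2+(2l-2-s)\mu_0)^{M_1+M_2+(2l-2-s)c}} .
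\end{multline}
These amount to polynomial identities over $\Z$, so they hold in characteristic $p$.

Assume that the linear forms on the right of \eqref{value} are nonzero. Then the roots are distinct, differ from $0$ and $1$, and form a critical point, the {\it Jacobi point}.
It is nondegenerate. Indeed, symmetric polynomials realize all $1$-jets at this point. Modulo the $\psi_i(\mu)$ they span a space of dimension at most one, by Lemma \ref{lem gen kz} in case (V).

\begin{lem}\label{lem count}
For generic $\mu$ the function $\Phi_\mu$ has exactly $N$ orbits of critical points, all nondegenerate.
\end{lem}

\begin{proof}
By Lemma \ref{lem gen kz} there are at most $N$ orbits. We construct one orbit for each path, by induction on $n$. The case $n=1$ is trivial. Let $l=k-k_{n-1}$.
A prime refers to the problem with the points $z_1,\dots,z_{n-1}$ and $k-l$ variables. In case (L) the path conditions show that this problem again satisfies the inequalities of (L).

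Put $z_n=1/\eps$, and use the coordinates $t'=(t_1,\dots,t_{k-l})$ and $u_i=\eps\,t_{k-l+i}$. In these coordinates the form $\eta_\mu$ is regular at $\eps=0$. Its limit is the sum of $\eta'_\mu$ and the
form of the two-point problem in $u$ with exponents
\[
\mu^*=\mu_1+\dots+\mu_{n-1}+2(k-l)\mu_0\qquad\text{and}\qquad\mu_n .
\]
The linear forms in \eqref{value} are nonzero for these exponents. This is clear in case (V). In case (L), by the path conditions, each of them is $\pm j\mu_0$ with $1\le j\le|m|-2k+l+1<p$.
Let $x'$ be the critical point of the truncated path and $u$ the Jacobi point. By Hensel's lemma, $(x',u)$ deforms to a nondegenerate critical point $x$ of $\Phi_\mu$.
Different paths give different orbits.
\end{proof}

\begin{lem}\label{lem form}
The ratio $R$ is a product of integer powers of polynomials $1+L(\la)$, where the $L$ are linear forms over $\F_p$. In particular, $R$ does not depend on $z$.
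\end{lem}

\begin{proof}
As in Section \ref{sec del}, we have $R\in\K(\la)$. Take an irreducible polynomial in the free parameters that is not proportional to a linear polynomial over $\F_p$.
Lemma \ref{lem unit} applies to its valuation, with $G=S_k$. The two inclusions hold by Lemma \ref{lem gen kz}. The conditions on the critical points hold by
Lemma \ref{lem esc kz} in case (V). In case (L) they hold because the critical points do not depend on $\la_0$. Hence
\[
R=c\prod_{L}\prod_{j\in\F_p}(L(\la)+j)^{m(L,j)}
\]
with $c\in\K^\times$ and pairwise nonproportional linear forms $L$ over $\F_p$.
Substitute $\la=\ell$ from \eqref{ell}. The critical points do not depend on $\eps$, so $R=1+O(\eps)$ by Lemma \ref{lem C}(iv).
Thus all $m(L,0)$ vanish and $R(0)=1$.
\end{proof}

\subsection{Selberg integral}

\begin{lem}\label{lem sel}
Let $n=2$, $z=(0,1)$ and $w=\prod_{i=1}^k\frac1{t_i(1-t_i)}$. Let $x$ be the Jacobi point of $\Phi_\beta$. Then
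\[
\cC_\la w(x)=\mathcal S_k(\la_1,\la_2)\,w(x)^p .
\]
\end{lem}

\begin{proof}
It suffices to take generic parameters in case (V). Denote the ratio \eqref{R} by $R_k$ and put $Q_k=R_k/\mathcal S_k$. An affine change of coordinates moves $(z_1,z_2)$ to $(0,1)$, so Lemma \ref{lem form} applies.

Run the reduction of Lemma \ref{lem gen kz} on $t_1\cdots t_k\,w$. At each step $\theta_i$ does not depend on $t_i$. So
$t_1\cdots t_k\,w=\tau(\mu)w+\sum_i\psi_i(\mu)\theta_i$ with $\der_i\theta_i=0$. Evaluation at the Jacobi point gives
\[
\tau(\mu)=\prod_{s=0}^{k-1}\frac{\mu_1+s\mu_0}{\mu_1+\mu_2+(2k-2-s)\mu_0}.
\]
As in \eqref{shift}, the shift $\la_1\mapsto\la_1+1$ multiplies $R_k$ by $\tau(\al)/\tau(\beta)$. By \eqref{g} it multiplies $\mathcal S_k$ by the same factor.
So $Q_k$ is invariant under this shift and, by symmetry, under $\la_2\mapsto\la_2+1$. If a form $L$ involves $\la_1$ or $\la_2$, then the order of $Q_k$ along $L+j=0$ does not depend on $j\in\F_p$.
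This order is zero for $j=0$. Hence $Q_k$ depends only on $\la_0$.

Formula \eqref{jac} gives $J_k(u;0,\mu_2)=u\,J_{k-1}(u;2\mu_0,\mu_2)$. So at $\la_1=0$ one coordinate of $x$, say $x_1$, becomes zero, and the others form a Jacobi point.
Write $R_k=t_1^p\,\cC_\la w/(t_1w)^p$ at $t=x$ and apply Lemma \ref{lem C}(v). We get $R_k(0,\la_2)=R_{k-1}(2\la_0,\la_2)$.
Also $\mathcal S_k(0,\la_2)=\mathcal S_{k-1}(2\la_0,\la_2)$ by cancellation. Therefore $Q_k=Q_{k-1}=\dots=Q_0=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm kz}}\label{sec end}
By Lemma \ref{lem form} we may compute $R$ in the limit $\eps=1/z_n\to0$. Let $x$ be the critical point built from $(l,x',u)$ in Lemma \ref{lem count}, with $\mu=\beta$. Put
$\sff'=y_1+\dots+y_{n-1}$. In the coordinates $(t',u)$,
\begin{equation}\label{lim om}
\eps^{-l}\om\ \longrightarrow\ \om'(t')\prod_{i=1}^l\Big(\frac{\sff'}{u_i}+\frac{y_n}{u_i-1}\Big).
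\end{equation}
In $\bar V[k]$ we have $y_n=-\sff'$, so the limit equals $w(u)\,\sff'^{\,l}\om'(t')$, with $w$ as in Lemma \ref{lem sel}. The operator $\eps^{-(p-1)l}\cC_\la$ tends to the product of the operators of the two
smaller problems. By Lemma \ref{lem sel}, in $\bar V[k]$ we have
\begin{equation}\label{lim two}
\begin{aligned}
\eps^{-l}\om(x)&\ \longrightarrow\ w(u)\,\sff'^{\,l}\,\om'(x'),\\
\eps^{-pl}\,\cC_\la\om(x)&\ \longrightarrow\ \mathcal S_l(\la^*,\la_n)\,w(u)^p\,\sff'^{\,l}\,\cC'_\la\om'(x').
\end{aligned}
\end{equation}

In case (V) the space $\bar V[k]=V'[k]$ is filtered by the subspaces $\sff'^{\,l}V'[k-l]$, with quotients $\bar V'[k-l]$. In an adapted basis over $\F_p$, both
matrices of limits \eqref{lim two} are block triangular.

In case (L) the vectors $\om'(x')$ and $\cC'_\la\om'(x')$ are singular, by \eqref{sing}. We claim that the map
\[
\textstyle\bigoplus_l\Sing V'[k-l]\to\bar V[k],\qquad (v_l)\mapsto\sum_l\sff'^{\,l}v_l,
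\]
where $l$ runs over the last steps of paths, is an isomorphism. The dimensions agree. The $N$ values of the limits \eqref{lim om} are singular vectors of $V[k]$.
Their top terms in $y_n$ are nonzero multiples of $y_n^l\om'(x')$ with $l\le m_n$, so they are independent by induction on $n$. Hence their images span $\bar V[k]$, which proves the claim.
In an adapted basis over $\F_p$ both matrices are block diagonal.

In both cases the diagonal blocks are the matrices of the smaller problems, with columns scaled as in \eqref{lim two}. Hence
\begin{equation}\label{rec}
R_{n,k}=\prod_lR_{n-1,k-l}\ \mathcal S_l(\la^*,\la_n)^{\dim\bar V'[k-l]} .
\end{equation}
This gives \eqref{paths} by induction on $n$.

It remains to prove \eqref{closed}. It holds for $n=2$, and we check that its right side satisfies \eqref{rec} for $n\geq3$. Put $[X]_s=g((s+1)\la_0)\,g(X+s\la_0)/g(\la_0)$. The $s$-th factor of \eqref{closed} is
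\[
\Big(\prod_a[\la_a]_s\ \Big/\ \big[\,|\la|+2(k-1-s)\la_0\big]_s\Big)^{N_{n,k-1-s}} .
\]
On the right of \eqref{rec}, the symbol $[\la_1+\dots+\la_{n-1}+2i\la_0]_s$, $i+s<k$, has exponent $N_{n-1,i}$ from $\mathcal S_{k-i}$ and the opposite exponent from $R_{n-1,i+s+1}$. So it cancels.
The exponents of the other symbols agree, because $\sum_{i\le j}N_{n-1,i}=N_{n,j}$. No property of $g$ was used in this cancellation. \qed

\section{Determinant of $\F_p$-hypergeometric solutions}\label{sec Fp}

\subsection{Arbitrary reduction}
In each of Theorems \ref{thm arr} and \ref{thm kz} we have $R=\prod_Lg(L(\la))^{e_L}$. Here the $L$ are integer linear forms in the free parameters, nonzero modulo $p$.

Let $M$ be any integer parameter vector. Let $\mu$ be generic, let $x^{(1)},\dots,x^{(N)}$ be the critical points of $\Phi_\mu$ (one from each orbit in the KZ case), and let $\ell$ be given by \eqref{ell}. Put
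\[
\Delta(\eps)=\det\big(\cC_\ell(\Phi_Mw_i)(x^{(j)})\big).
\]
The entries are power series in $\eps^p$. Suppose that the $\Phi_Mw_i$ are polynomials; this can be arranged by multiplying $\Phi_M$ by a $p$-th power, which only rescales the columns. Then, by
Lemma \ref{lem C}(iv), the constant terms of the entries are the $\F_p$-hypergeometric integrals of $\Phi_Mw_i$ over the cycles $\sum_l\prod_i(x^{(j)}_i)^{(l_i-1)p}\,[l]_p$.

\begin{thm}\label{thm any}
Put $\nu(M)=\frac1p\sum_Le_L\langle L(M)\rangle$. Then $\nu(M)$ is a nonnegative integer, and $\Delta(\eps)=\eps^{p\nu(M)}(\Delta_0+O(\eps))$, where
\[
\Delta_0=\prod_L\Big(\Gamma_{\F_p}(L(M))\,L(\mu)^{\langle L(M)\rangle}\Big)^{e_L}\ \prod_j\Phi_M(x^{(j)})\ \det\big(w_i(x^{(j)})\big)^p\ \ne\ 0 .
\]
In particular, the matrix of $\F_p$-hypergeometric integrals over these cycles is nondegenerate if and only if $\nu(M)=0$. In that case the reduction is ample and the determinant equals $\Delta_0$.
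\end{thm}

\begin{proof}
Apply Theorem \ref{thm arr} or \ref{thm kz} with $\la=M+\ell$. Then use Lemma \ref{lem C}(ii), formula \eqref{g Gamma} and the expansion $L(\ell)=\eps L(\mu)+\cdots$.
\end{proof}

In case (L) the critical points do not depend on $\kappa$, and the integrals are polynomials in $1/\kappa$. So one formula covers all values of $\kappa$, including those in $\F_p$.

\begin{cor}\label{cor L}
In case {\rm(L)} put $\nu_c=\nu(c,-m_1c,\dots,-m_nc)$. For every $\kappa\in\K^\times$,
\[
\det\big(\cC_\la w_i(x^{(j)})\big)=\prod_{c=1}^{p-1}\Big(1-\frac1{c\kappa}\Big)^{\nu_c}\cdot\det\big(w_i(x^{(j)})\big)^p .
\]
\end{cor}

\begin{proof}
The rational function $\Pi_{n,k}$ of $\la_0$ equals $1$ at zero, has order $p\nu_c$ at $c\in\F_p^\times$, and has no other finite zeros or poles. Also $\la_0^p=1/\kappa$.
\end{proof}

\subsection{Examples}
Let $k=1$, $0<M_a<p$ and $p\nmid|M|$. Then $\nu(M)=n-1-[\,|M|/p\,]$. Here $[\,|M|/p\,]$ is the number of independent $\F_p$-hypergeometric solutions, see \cite{V4}. So $\nu(M)$ is the
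number of missing solutions.

Let $p=5$, $n=k=2$ and $m_1=m_2=2$. The product in Corollary \ref{cor L} is
\[
\Big(1-\frac1{2\kappa}\Big)\Big(1-\frac1{3\kappa}\Big)\Big(1-\frac1{4\kappa}\Big)^2 .
\]

\subsection{The cycles $[l]_p$}
Let $n\ge2$, let $p$ be odd, and let $1\le k<p$. Let $c\ge0$ and $M_1,\dots,M_n\ge1$ be integers such that
\begin{equation}\label{ample}
kc<p,\qquad M_a+(k-1)c<p\quad(a=1,\dots,n),\qquad |M|+(k-1)c\ge(n-1)p .
\end{equation}
We are in case (V), with $M=(c,M_1,\dots,M_n)$. If $c\equiv1/\kappa$ and $M_a\equiv-m_a/\kappa$ modulo $p$, then the polynomials
\[
I^{[l]}(z)=\int_{[l]_p}\Phi_M\,\om\,dt
\]
are the $\F_p$-hypergeometric solutions of \cite{SV2}. For example, \eqref{ample} holds if $\kappa=q$ is an integer dividing $p+1$, $c=(p+1)/q$, $M_a=p-m_ac$, $m_a\ge k$ and $|m|\le q+k-2$.

Let $l$ and $l'$ run over the $N$ sequences $n-1\ge l_1\ge\dots\ge l_k\ge1$. Denote by $I^{[l]}_{l'}$ the coefficient of $y_{l'}=y_{l'_1}\cdots y_{l'_k}$ in $I^{[l]}$. Put
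\[
d=\binom{n+k-2}{n-1},\qquad d'=\binom{n+k-2}{n}.
\]

\begin{thm}\label{thm expl}
Under assumptions \eqref{ample} we have
\begin{multline*}
\det\big(I^{[l]}_{l'}\big)=(-1)^{kN}\prod_{1\le a<b\le n}(-1)^{dM_b}(z_b-z_a)^{d(M_a+M_b-p)+2cd'}\\
\times\prod_{s=0}^{k-1}\bigg(\Big(\frac{((s+1)c)!}{c!}\Big)^{n-1}\,
\frac{(M_n+sc)!\,\prod_{a<n}(M_a+sc-1)!}{(|M|+(2k-2-s)c-(n-1)p)!}\bigg)^{\binom{n+k-s-3}{n-2}} .
\end{multline*}
\end{thm}

\begin{rem}
For $k=1$ one may take $c=0$, and \eqref{ample} becomes the condition of ample reduction. After multiplication by $M_1\cdots M_{n-1}$, the formula is \cite[Theorem 7.2]{V4} written with factorials.
For $n=2$ and $z=(0,1)$ it is the $\F_p$-Selberg formula of \cite[Theorem 4.1]{RV}.
\end{rem}

We need the product of critical values; compare \cite{V3} over $\CC$.

\begin{lem}\label{lem norm}
For any integer vector $M=(c,M_1,\dots,M_n)$, with $e_L$ given by \eqref{closed},
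\[
\prod_j\Phi_M(x^{(j)})=\prod_LL(\mu)^{e_LL(M)}\ \prod_{a\ne b}(z_b-z_a)^{dM_a}\ \prod_{a<b}(z_b-z_a)^{2cd'} .
\]
\end{lem}

\begin{proof}
The left side lies in $\F_p(z,\mu)$. By Lemma \ref{lem esc kz} it has the form $h(\mu)\prod_{a<b}(z_b-z_a)^{r_{ab}}$.
Send $z_n,\dots,z_3$ to infinity in turn, as in Lemma \ref{lem count}. The leading term of the factor belonging to a path is the product of a monomial in $z_3,\dots,z_n$, of
\[
(-1)^{\sum_ak_aM_a}\,(z_2-z_1)^{k_2(M_1+M_2)+k_2(k_2-1)c},
\]
and of the values \eqref{value} at the Jacobi points of its steps. Summing over paths, we have $\sum k_a=(a-1)d$ and $\sum k_2(k_2-1)=2d'$.
So $r_{12}=d(M_1+M_2)+2cd'$, and the other $r_{ab}$ follow by symmetry. The right side of \eqref{value} is obtained from $\mathcal S_l$ by replacing $g(L(\la))$ with $L(\mu)^{L(M)}$. By the
cancellation in Section \ref{sec end}, $h=(-1)^{d\sum_a(a-1)M_a}\prod_LL(\mu)^{e_LL(M)}$.
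\end{proof}

\begin{proof}[Proof of Theorem \ref{thm expl}]
Let $M'$ be $M$ with $M_n$ increased by one. Let $M''$ be $M'$ with $p$ subtracted from each $M'_a$, $a\ge1$.
Use the basis $y_{l'}$ of $\bar V[k]$. The functions $w_{l'}$ are then the coefficients of
\begin{equation}\label{wl}
\prod_{i=1}^k\ \sum_{a<n}\frac{(z_a-z_n)\,y_a}{(t_i-z_a)(t_i-z_n)} .
\end{equation}
Hence $\int_{[l]_p}\Phi_{M'}w_{l'}\,dt=I^{[l]}_{l'}\prod_i(z_{l'_i}-z_n)$.

Let $P_l$ be the monomial symmetric polynomial with exponents $l_i-1$, and put $X=\det(P_l(x^{(j)}))$.
The polynomials $\Phi_{M'}w_{l'}$ are symmetric, and by \eqref{ample} they have degree less than $np-1$ in each variable. Lemma \ref{lem C}(iv) gives
\begin{equation}\label{X1}
\det\big(\cC_0(\Phi_{M'}w_{l'})(x^{(j)})\big)=X^p\,\det\big(I^{[l]}_{l'}\big)\prod_{a<n}(z_a-z_n)^d .
\end{equation}
Write the sum in \eqref{wl} as $\sum_{b=1}^{n-1}Y_bt_i^{b-1}/\prod_{a=1}^n(t_i-z_a)$. Evaluating the numerator at $z_1,\dots,z_{n-1}$ shows that the linear map $y\mapsto Y$ has determinant $\prod_{a<b\le n}(z_a-z_b)$.
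The determinant of its $k$-th symmetric power is the $d$-th power of this product. So
\begin{equation}\label{X2}
\det\big(w_{l'}(x^{(j)})\big)=X\,\prod_{a<b}(z_a-z_b)^d\Big/\prod_{i,j,a}(x_i^{(j)}-z_a),
\end{equation}
and in particular $X\ne0$.

Consider the numbers $\langle L(M')\rangle+L(M'')$ for the forms $L$ in \eqref{closed}. By \eqref{ample} they vanish for $L=\la_a+s\la_0$ and for $L=|\la|+(2k-2-s)\la_0$.
For $L=(s+1)\la_0$ they all equal $p$ if $c>0$, and they vanish if $c=0$. We have $\sum_Le_LL=0$, since this holds for each $\mathcal S_l$. The exponents of the forms $(s+1)\la_0$ add up to zero.
It follows that $\nu(M')=0$. Now combine Theorem \ref{thm any} for $M'$, formulas \eqref{X1} and \eqref{X2}, and Lemma \ref{lem norm} for $M''$:
\[
\det\big(I^{[l]}_{l'}\big)=\prod_L\Big(\Gamma_{\F_p}(L(M'))\,L(\mu)^{\langle L(M')\rangle+L(M'')}\Big)^{e_L}
\prod_{a<b}(-1)^{dM_b}(z_b-z_a)^{d(M_a+M_b-p)+2cd'}.
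\]
Each ratio $g((s+1)\la_0)/g(\la_0)$ contributes $(-1)^{sc}((s+1)c)!/c!$ to the first product. Write the other values of $\Gamma_{\F_p}$ as signed factorials.
The signs inside the $s$-th bracket of \eqref{closed} multiply to $(-1)^{n-1}$. The exponents of the brackets add up to $d$, and $(n-1)d=kN$.
\end{proof}

\end{document}
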